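\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Paraproducts with flag singularities. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Muscalu's $L^p$ estimates for the tri-linear
multiplier with symbol $a(\xi_1,\xi_2)b(\xi_2,\xi_3)$. The proof is an
induction on the number of functions. It uses only linear Littlewood-Paley
theory, and does not assume the Coifman-Meyer theorem. It applies without
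change to every paraproduct with flag singularities, and a brief supplement
gives the $L^\infty$ estimates.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to show that the $L^p$ theory of paraproducts with
flag singularities follows from one recursive inequality between maximal
functions.

Let $\M(\R^d)$ be the class of bounded symbols $m$, smooth on
$\R^d\setminus\{0\}$, for which\footnote{We write $A\lesssim B$ if $A\le CB$.
Constants may depend on $n$, on the exponents, on the bounds in (\ref{mhm}) and
on the cutoff $\phi$ fixed in Section 2, but not on scales or input functions.}
\begin{equation}\label{mhm}
|\partial^\alpha m(\xi)|\lesssim|\xi|^{-|\alpha|},\qquad |\alpha|\le 2d.
\end{equation}
Following Muscalu \cite{M1}, a \emph{flag symbol} on $\R^n$ is a product
\begin{equation}\label{flag}
m(\xi)=\prod_{\emptyset\ne S\subseteq\{1,\dots,n\}}m_S(\xi_S),
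\qquad m_S\in\M(\R^{S}),\quad \xi_S:=(\xi_i)_{i\in S}.
\end{equation}
It acts on Schwartz functions $f_1,\dots,f_n$ on the line by
\[
T_m(f_1,\dots,f_n)(x):=\int_{\R^n}m(\xi)
\prod_{i=1}^n\widehat{f_i}(\xi_i)e^{2\pi\ii x\xi_i}\,d\xi .
\]
If the only factor is $m_{\{1,\dots,n\}}$, then $T_m$ obeys the estimates of
H\"older's inequality, by the Coifman-Meyer theorem \cite{CM,GT,KS}.
Question 1.1 of \cite{M1} asks whether every flag symbol does, and the main
theorem of that paper settles the first new case.

\begin{theorem}[Muscalu]\label{main}
Let $a,b\in\M(\R^2)$ and let $T_{ab}$ be the tri-linear operator with symbol
$a(\xi_1,\xi_2)b(\xi_2,\xi_3)$. If $1<p_1,p_2,p_3<\infty$ and
$1/p=1/p_1+1/p_2+1/p_3$, then
\[
\|T_{ab}(f_1,f_2,f_3)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}.
\]
\end{theorem}

Our proof is the same for three functions as for $n$, so we write it for the
general symbol (\ref{flag}).

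\begin{theorem}\label{general}
Let $m$ be as in \eqref{flag}, let $1<p_1,\dots,p_n\le\infty$ and suppose that
$1/p:=1/p_1+\dots+1/p_n>0$. Assume that $m_S\equiv1$ for every nonempty
$S\subseteq\{i:p_i=\infty\}$. Then, for all Schwartz functions $f_1,\dots,f_n$,
\[
\|T_m(f_1,\dots,f_n)\|_p\lesssim\prod_{i=1}^n\|f_i\|_{p_i}.
\]
\end{theorem}

For finite exponents the assumption on $m_S$ is vacuous. Thus
Theorem \ref{general} contains Theorem \ref{main} and answers the question
above affirmatively. For $T_{ab}$ the assumption excludes only the cases
$p_1=p_2=\infty$ and $p_2=p_3=\infty$, in which the estimate is in general false
\cite[Section 2]{M1}. We therefore also recover all the $L^\infty$ estimates
obtained there for $T_{ab}$.

The proof in \cite{M1} expands the symbol in Fourier and Taylor series, passes
to discrete models, bounds these by stopping time arguments, and interpolates
between restricted weak type estimates for $T_{ab}$ and its adjoints. (We do
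not need or reprove these auxiliary estimates for the adjoints.) Germain,
Masmoudi and Shatah \cite[Appendix]{GMS} treated related tri-linear symbols in
the Banach range with square and maximal functions. Miyachi and Tomita
\cite{MT} brought Hardy spaces into the problem and obtained $H^p$ and
$L^\infty$ estimates for tri-linear flag paraproducts; see also \cite{LPZ}. The
papers \cite{GMS} and \cite{MT} are the closest to ours. To our knowledge, all
earlier proofs expand one part of the symbol into model operators and leave
another part to the Coifman-Meyer theorem. The statement for general $n$ and
finite exponents is expected in \cite{M1,M2} and quoted in \cite{BZ}, but we do
not know of a written proof.

We avoid both the expansions and the Coifman-Meyer theorem by estimating more
than is asked, namely the supremum of all smooth frequency truncations of the
operator. To see why this helps, consider the part of $T_{ab}$ where $\xi_1$ is
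the largest frequency and has size $2^k$. There $a(\xi_1,\xi_2)$ is smooth at
scale $2^k$, so it can be counted as part of the truncation. What remains is a
Littlewood-Paley piece of $f_1$ times a smooth truncation of $T_b(f_2,f_3)$.
The latter is an object of the same kind with one function fewer, and so an
induction is possible.

Several ideas in the argument are borrowed. The supremum over all cutoffs is a
multi-linear form of the grand maximal function of Fefferman and Stein
\cite{FS2}. The distinction between one and several large frequencies is the
usual one for paraproducts. The induction imitates the way in which the
Burkholder-Davis-Gundy inequality bounds iterated martingale integrals; for this
analogy, and for maximal and variational bounds on paraproducts, see
\cite{DMT,KZ}. The sets $E_k$ of Section 7 come from Frazier and Jawerth
\cite{FJ}.

\section{Square functions and maximal functions}

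In this section we fix notation and list the three classical inequalities on
which the proof rests.

Let $\phi$ be a smooth even function with $0\le\phi\le1$, equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$. For $k\in\Z$ put
$\phi_k(\xi):=\phi(2^{-k}\xi)$, let $P_k$ be the Fourier multiplier with symbol
$\phi_k$, and let $\Delta_k:=P_k-P_{k-1}$. We denote by $M$ the Hardy-Littlewood
maximal operator and write
$\|g_k\|_{L^p(\ell^q)}:=\|(\sum_k|g_k|^q)^{1/q}\|_p$. Then
\begin{align}
\|\Delta_kf\|_{L^p(\ell^2)}&\lesssim\|f\|_p,
&&1<p<\infty,\label{LP}\\
\|Mg_k\|_{L^p(\ell^q)}&\lesssim\|g_k\|_{L^p(\ell^q)},
&&1<p,q<\infty,\label{FS}\\
\big\|\sup_j|P_ju|\big\|_p&\lesssim\|\Delta_ku\|_{L^p(\ell^2)},
&&0<p<\infty,\quad u\in L^2(\R).\label{H}
\end{align}
These are the Littlewood-Paley inequality, the Fefferman-Stein inequality
\cite{FS1}, and one half of the square function characterization of $H^p$; for
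the last one see \cite{FS2}, \cite[Section 5.2.4]{T} or
\cite[Theorem 2.2.9]{G}.\footnote{For a general distribution $u$, (\ref{H})
holds after a polynomial is subtracted. For $u\in L^2$ this polynomial is zero,
since $P_ju\to0$ as $j\to-\infty$.}

Let $\nu$ be the least integer with $2^\nu\ge8n$, and set
\[
Q_k:=P_{k+1}-P_{k-\nu-1},\qquad \omega_k(y):=2^k(1+2^k|y|)^{-2},
\]
\[
A_kf:=\omega_k*|Q_kf|,\qquad Gf:=\Big(\sum_k(A_kf)^2\Big)^{1/2}.
\]
The symbol of $Q_k$ equals $1$ for $2^{k-\nu}\le|\xi|\le2^{k+1}$. Since
$A_kf\lesssim M(Q_kf)$ and $Q_k=\Delta_{k-\nu}+\dots+\Delta_{k+1}$,
inequalities (\ref{FS}) and (\ref{LP}) give
\begin{equation}\label{G}
\|Gf\|_p\lesssim\|f\|_p,\qquad1<p<\infty.
\end{equation}

\section{Bumps and maximal truncations}

We now define the maximal functions on which the induction runs, and state the
two facts that we need about them. From here on the symbols $m_S$ and the
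Schwartz functions $f_1,\dots,f_n$ are fixed.

For $L\subseteq\{1,\dots,n\}$ and a bounded function $\chi$ on $\R^L$, put
\[
T_L[\chi](x):=\int_{\R^L}\chi(\xi)\prod_{\emptyset\ne S\subseteq L}m_S(\xi_S)
\prod_{i\in L}\widehat{f_i}(\xi_i)e^{2\pi\ii x\xi_i}\,d\xi .
\]
In the setting of Theorem \ref{main}, for example,
$T_{\{2,3\}}[1]=T_b(f_2,f_3)$ and $T_{\{1,3\}}[1]=f_1f_3$.

\begin{definition}
The set $\B_k(L)$ of \emph{bumps at scale $2^k$} consists of the smooth
functions $\chi$ supported in $[-2^{k+1},2^{k+1}]^L$ such that
$|\partial^\alpha\chi|\le2^{-k|\alpha|}$ for all $\alpha\in\{0,1,2\}^L$. We set
\[
N_{L,k}(x):=\sup_{\chi\in\B_k(L)}|T_L[\chi](x)|,\qquad
N_L(x):=\sup_{k\in\Z}N_{L,k}(x).
\]
For $L=\emptyset$, a bump is a number $\chi$ with $|\chi|\le1$, and
$T_\emptyset[\chi]:=\chi$. Thus $N_{\emptyset,k}=N_\emptyset=1$.
\end{definition}

These suprema of continuous functions are lower semicontinuous, hence
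measurable. All multi-indices below have entries at most $2$. By the Leibniz
rule, if $\chi\in\B_k(L)$ and $\rho$ is smooth near $\supp\chi$, then
\begin{equation}\label{leibniz}
|\partial^\alpha\rho|\le\lambda2^{-k|\alpha|}\ \text{ on }\supp\chi
\text{ for all }\alpha
\quad\Longrightarrow\quad\rho\chi\in C\lambda\,\B_k(L).
\end{equation}

The first fact says that the functions with high frequencies can be split off
pointwise.

\begin{lemma}\label{split}
Let $\emptyset\ne H\subseteq L$ and $\chi\in\B_k(L)$. Suppose that
$|\xi_i|\ge2^{k-\nu}$ on $\supp\chi$ for every $i\in H$. Then
\[
|T_L[\chi]|\lesssim d_{k,H},\qquad\text{where}\qquad
d_{k,H}:=N_{L\setminus H,k}\prod_{i\in H}A_kf_i .
\]
\end{lemma}

The second fact sums these bounds over the scales.

\begin{proposition}\label{rec}
For every nonempty $L$ and every $0<p<\infty$,
\[
\|N_L\|_p\lesssim\sum_{\emptyset\ne H\subseteq L}
\|d_{k,H}\|_{L^p(\ell^{2/|H|})}.
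\]
\end{proposition}

We postpone the proofs to Sections 5 and 6, and first deduce the main theorem.

\section{Estimates for finite exponents}

Assume that $1<p_i<\infty$ for all $i$, and define $p_L$ by
$1/p_L:=\sum_{i\in L}1/p_i$. We show by induction on $|L|$ that
\begin{equation}\label{claim}
\|N_L\|_{p_L}\lesssim\prod_{i\in L}\|f_i\|_{p_i}.
\end{equation}
For $L=\emptyset$ both sides equal $1$. For $L\ne\emptyset$, H\"older's
inequality in $k$ gives
\begin{equation}\label{holder}
\Big(\sum_kd_{k,H}^{\,2/|H|}\Big)^{|H|/2}\le N_{L\setminus H}\prod_{i\in H}Gf_i .
\end{equation}
Hence, by Proposition \ref{rec} and H\"older's inequality in $x$,
\[
\|N_L\|_{p_L}\lesssim\sum_{\emptyset\ne H\subseteq L}
\|N_{L\setminus H}\|_{p_{L\setminus H}}\prod_{i\in H}\|Gf_i\|_{p_i}.
\]
The induction hypothesis and (\ref{G}) now yield (\ref{claim}).

Take $L=\{1,\dots,n\}$. The functions $\Phi_k(\xi):=\prod_{i\in L}\phi_k(\xi_i)$
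belong to $C\B_k(L)$ and tend boundedly to $1$ as $k\to\infty$. Therefore
\begin{equation}\label{limit}
|T_m(f_1,\dots,f_n)|=\lim_{k\to\infty}|T_L[\Phi_k]|\lesssim N_L .
\end{equation}
This proves Theorem \ref{general} for finite exponents, and in particular
Theorem \ref{main}.

\section{Proof of Proposition \ref{rec}}

We decompose $\R^L$ according to the size $2^k$ of the largest frequency and the
set $H$ of frequencies comparable to it. With
$\Phi_k(\xi)=\prod_{i\in L}\phi_k(\xi_i)$ as above, put
\[
\theta_{k,H}(\xi):=(\Phi_k-\Phi_{k-1})(\xi)
\prod_{i\in H}\big(1-\phi_{k-\nu}(\xi_i)\big)
\prod_{i\in L\setminus H}\phi_{k-\nu}(\xi_i),
\qquad\theta_H:=\sum_{k\in\Z}\theta_{k,H}.
\]
On the support of $\theta_{k,H}$ one has
\begin{equation}\label{support}
2^{k-1}\le\max_{i\in L}|\xi_i|\le2^{k+1},\qquad
|\xi_i|\ge2^{k-\nu}\ \ (i\in H),\qquad
|\xi_i|\le\frac{2^{k-2}}{n}\ \ (i\notin H).
\end{equation}
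In particular $\theta_\emptyset=0$, and $\sum_k|\theta_{k,H}|\lesssim1$, which
justifies the termwise integrations below. Also $\sum_H\theta_H=1$ away from the
origin. Since $\theta_{k,H}(\xi)=\theta_{0,H}(2^{-k}\xi)$ lies in $C\B_k(L)$,
Lemma \ref{split} and (\ref{leibniz}) show that for smooth $\rho$
\begin{equation}\label{piece}
|\partial^\alpha\rho|\le\lambda2^{-k|\alpha|}\ \text{ on }\supp\theta_{k,H}
\text{ for all }\alpha
\quad\Longrightarrow\quad|T_L[\rho\,\theta_{k,H}]|\lesssim\lambda\,d_{k,H}.
\end{equation}

Let $\chi\in\B_j(L)$, so that $T_L[\chi]=\sum_{H\ne\emptyset}T_L[\chi\theta_H]$.
It suffices to majorize each $|T_L[\chi\theta_H]|$ by a function which is
independent of $j$ and $\chi$, and whose $L^p$ quasi-norm is
$\lesssim\|d_{k,H}\|_{L^p(\ell^{2/|H|})}$. Observe that $\chi\theta_{k,H}=0$ for
$k\ge j+3$.

\medskip
\noindent\underline{Case 1}: $|H|\ge2$. For $k\le j+2$ we can use (\ref{piece})
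with $\rho=\chi$ and $\lambda\lesssim1$. As $2/|H|\le1$, we get
\[
|T_L[\chi\theta_H]|\lesssim\sum_kd_{k,H}
\le\Big(\sum_kd_{k,H}^{\,2/|H|}\Big)^{|H|/2}.
\]

\medskip
\noindent\underline{Case 2}: $|H|=1$. Write $s:=\sum_{i\in L}\xi_i$ for the
output frequency. By (\ref{support}),
\begin{equation}\label{annulus}
2^{k-2}\le|s|\le2^{k+2}\qquad\text{on }\supp\theta_{k,H}.
\end{equation}
Let $u:=T_L[\theta_H]$. This function is in $L^2$, because $|\widehat u|$ is at
most a constant times the convolution of the functions $|\widehat{f_i}|$,
$i\in L$. Moreover $P_ju=T_L[\phi_j(s)\theta_H]$.

We compare $\chi$ with $\chi(0)\phi_j(s)$. The difference
$\rho(\xi):=\chi(\xi)-\chi(0)\phi_j(s)$ satisfies $\rho(0)=0$ and
$|\partial^\alpha\rho|\lesssim2^{-j|\alpha|}$. For $k\ge j+3$ we have
$\rho\,\theta_{k,H}=0$, by (\ref{annulus}). For $k\le j+2$ the hypothesis of
(\ref{piece}) holds with $\lambda\lesssim2^{k-j}$: this is immediate for
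$\alpha\ne0$, and follows from the mean value theorem for $\alpha=0$. Hence
\begin{equation}\label{compare}
|T_L[\chi\theta_H]|
=\Big|\chi(0)P_ju+\sum_{k\le j+2}T_L[\rho\,\theta_{k,H}]\Big|
\lesssim\sup_l|P_lu|+\sup_kd_{k,H}.
\end{equation}
The last term is at most $(\sum_kd_{k,H}^2)^{1/2}$. For the other one, use
(\ref{annulus}), and then (\ref{piece}) with $(\phi_l-\phi_{l-1})(s)$ in the role
of $\rho$, to get
\[
|\Delta_lu|=\Big|\sum_{|k-l|\le2}
T_L\big[(\phi_l-\phi_{l-1})(s)\,\theta_{k,H}\big]\Big|
\lesssim\sum_{|k-l|\le2}d_{k,H}.
\]
By (\ref{H}), this gives
$\|\sup_l|P_lu|\|_p\lesssim\|d_{k,H}\|_{L^p(\ell^2)}$. So the right hand side of
(\ref{compare}) is a majorant of the required kind. \qed

\section{Proof of Lemma \ref{split}}

Let $K:=L\setminus H$. If $S\subseteq L$ meets $H$, then $|\xi_S|\ge2^{k-\nu}$ on
$\supp\chi$, so $|\partial^\alpha m_S|\lesssim2^{-k|\alpha|}$ there. By
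(\ref{leibniz}), all such factors can be absorbed into the bump:
\[
\sigma:=\chi\prod_{S\subseteq L,\ S\cap H\ne\emptyset}m_S\ \in\ C\B_k(L).
\]
The factors that remain are exactly those which occur in $T_K$. For $y\in\R^H$
put
\[
\sigma_y(\xi_K):=\int_{\R^H}\sigma(\xi_H,\xi_K)e^{2\pi\ii y\cdot\xi_H}\,d\xi_H .
\]
Differentiate in $\xi_K$ under the integral sign, and integrate by parts twice in
each variable $\xi_i$, $i\in H$, for which $2^k|y_i|\ge1$. This shows that
\begin{equation}\label{kernel}
\sigma_y\in C\prod_{i\in H}\omega_k(y_i)\cdot\B_k(K).
\end{equation}
On $\supp\sigma$ we have $\widehat{f_i}(\xi_i)=\widehat{Q_kf_i}(\xi_i)$ for
$i\in H$. By Fubini's theorem,
\[
T_L[\chi](x)=\int_{\R^H}T_K[\sigma_y](x)\prod_{i\in H}Q_kf_i(x-y_i)\,dy .
\]
By (\ref{kernel}),
$|T_K[\sigma_y](x)|\lesssim N_{K,k}(x)\prod_{i\in H}\omega_k(y_i)$, and the lemma
follows on integrating in $y$. \qed

\medskip
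The proof of Theorem \ref{main} is now complete.

\section{Estimates with $L^\infty$ inputs}

It remains to prove Theorem \ref{general} when the set $Z:=\{i:p_i=\infty\}$ is
nonempty. Normalize $\|f_i\|_{p_i}=1$ for all $i$. By (\ref{limit}), it is again
enough to prove (\ref{claim}) by induction on $|L|$.

If $L\subseteq Z$, then all the factors $m_S$ in $T_L$ equal $1$, so
\[
T_L[\chi](x)=\int_{\R^L}\check\chi(y)\prod_{i\in L}f_i(x-y_i)\,dy .
\]
The integration by parts which gave (\ref{kernel}) shows that
$\|\check\chi\|_1\lesssim1$ for every bump $\chi$. Thus $N_L\lesssim1$, which is
(\ref{claim}).

Otherwise $p_L<\infty$, and Proposition \ref{rec} applies. The only step of
Section 4 which fails is that $Gf_i$ need not be bounded by a constant for
$i\in Z$. We repair it by restricting $d_{k,H}$ to the set
\[
E_k:=\Big\{x:\ \sum_{i\in Z}\sum_{l\ge k}A_lf_i(x)^2\le C_0\Big\},
\]
where $C_0$ is a large constant. For $i\in Z$ we have
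\begin{equation}\label{bounded}
\sum_kA_kf_i(x)^2\,\one_{E_k}(x)\le C_0,
\end{equation}
as one sees by considering, in any finite partial sum, the least $k$ with
$x\in E_k$.

We claim that $|I\cap E_k|\ge|I|/2$ for every interval $I$ of length $2^{-k}$.
Let $i\in Z$ and let $3I$ be the concentric triple of $I$. Since
$A_lg\lesssim\omega_l*\omega_l*|g|\lesssim\omega_l*|g|$, we have
$A_l(f_i\one_{\R\setminus3I})\lesssim2^{k-l}$ on $I$. Together with (\ref{G}) for
$p=2$, this gives the Carleson estimate
\[
\int_I\sum_{l\ge k}(A_lf_i)^2\lesssim
\|G(f_i\one_{3I})\|_2^2+|I|\sum_{l\ge k}4^{k-l}\lesssim|I|.
\]
The claim follows from Chebyshev's inequality if $C_0$ is large enough.

Next, $d_{k,H}(x)\lesssim d_{k,H}(x')$ whenever $|x-x'|\le2^{-k}$. For the
factors $A_kf_i$ this holds because $\omega_k(x-y)\le4\omega_k(x'-y)$. For the
factor $N_{K,k}$, where $K=L\setminus H$, it follows from (\ref{leibniz}) and
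the identity
\[
T_K[\chi](x)=T_K\big[e^{2\pi\ii(x-x')\sum_{i\in K}\xi_i}\chi\big](x').
\]
Put $q:=2/|H|$ and fix $0<\varepsilon<\min(p_L,q)$. Averaging over
$x'\in I\cap E_k$, where $I$ is centered at $x$ and has length $2^{-k}$, we find
$d_{k,H}^{\,\varepsilon}\lesssim M(d_{k,H}^{\,\varepsilon}\one_{E_k})$. Apply
(\ref{FS}) with the exponents $p_L/\varepsilon$ and $q/\varepsilon$, and then
H\"older's inequality as in (\ref{holder}), using (\ref{bounded}) for the indices
in $H\cap Z$. The result is
\[
\|d_{k,H}\|_{L^{p_L}(\ell^q)}
\lesssim\|d_{k,H}\one_{E_k}\|_{L^{p_L}(\ell^q)}
\lesssim\Big\|N_{L\setminus H}\prod_{i\in H\setminus Z}Gf_i\Big\|_{p_L}.
\]
The right hand side is $\lesssim1$ by H\"older's inequality, the induction
hypothesis and (\ref{G}). Proposition \ref{rec} now gives (\ref{claim}), and
Theorem \ref{general} is proved. \qed

\end{document}
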